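# Committee Scoring Rules: Optimal Proportionality and Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Committee scoring rules are the consistent ways of electing $k$ out of $m$ candidates from ranked ballots. We determine, up to a constant factor and for all $m$ and $k$, how closely they can approximate proportionality for solid coalitions. An OWA-based rule with harmonic weights and harmonic scores gives $\ell$ seats to every solid coalition with more than $H_{m-1}\cdot\ell$ Droop quotas. Once $k\ge(\ln m)^2$, no committee scoring rule improves on this by more than a constant factor. If the factor $\alpha_s$ may grow with the number $s$ of candidates that a coalition supports, then it is achievable exactly when $\sum_s 1/(s\alpha_s)\le 1$. We also find the best factor at each level of the hierarchy of committee scoring rules.

## 1 Introduction

Two classic requirements for a voting rule are proportionality and consistency. The first asks that large groups of like-minded voters receive their share of the seats [9]. The second asks that a decision reached by two electorates separately be upheld when they vote together [17]. For approval ballots the two requirements meet in Proportional Approval Voting (PAV) [1, 14].

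For ranked ballots, consistency leads to the committee scoring rules of Elkind et al. [10]. Skowron, Faliszewski, and Slinko [15] proved that a rule that ranks committees belongs to this class if and only if it is symmetric, consistent, continuous, and satisfies committee dominance. Faliszewski, Skowron, Slinko, and Talmon [11] arranged the class into a hierarchy, explained several of its levels through monotonicity, and asked how it relates to proportional representation. To our knowledge, no committee scoring rule has been shown to give a nontrivial guarantee to all solid coalitions.

The model is as follows. There are $m$ candidates, $n$ voters, and $k$ seats. A group of voters is a *solid coalition* for a set $X$ if all its members rank $X$ above the other candidates. Proportionality for solid coalitions (PSC) gives $\ell\le|X|$ seats to $X$ whenever the group has more than $\ell n/(k+1)$ members. We multiply this threshold by a factor $\alpha$ and ask how small $\alpha$ can be. The factor $1$ is exact PSC, and the factor $k+1$ promises nothing.

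Our first result is a rule that achieves the factor $H_{m-1}\le 1+\ln m$. We call it the *doubly harmonic* rule. A voter who ranks the committee members in positions $i_1<\dots<i_k$ gives the committee the score
$$\sum_{t=1}^k\frac{\gamma(i_t)}{t},\qquad \gamma(i)=1+H_{m-1}-H_i\ \text{ for } i<m,\qquad \gamma(m)=0 .$$

Our main result is a matching lower bound for all committee scoring rules, with no assumption on the form of the scoring function. When $k\ge(\ln m)^2$, every such rule needs a factor of $\Omega(\log m)$, so this is the price of consistency. We also settle the order of growth for smaller $k$. The table shows the best factor in each class, for $k\ge 2$, $m\ge\max\{2k,16\}$, and $z=\ln m/\ln\ln m$.

| Class | Best factor |
|---|---|
| weakly separable, representation-focused, top-$k$-counting | $\Theta(k)$ |
| OWA-based, decomposable | $\Theta(\min\{k,\ln m\})$ |
| all committee scoring rules | $\Theta(\min\{\ln m,\ z\ln(1+k/z)\})$ |

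Finally, we characterize exactly the guarantees that can be given as a function of $|X|$. Each of them is attained by an OWA-based rule with harmonic weights.

Section 2 gives the definitions. Section 3 constructs the rules, Section 4 proves the lower bounds, and Section 5 treats the subclasses. Related work and open questions are in Sections 6 and 7.

## 2 Multiwinner Elections and Committee Scoring Rules

We write $[t]=\{1,\dots,t\}$ and $H_t=1+\frac12+\dots+\frac1t$, with $H_0=0$. Throughout, $1\le k<m$. Constants in $O$, $\Omega$, and $\Theta$ are absolute.

### 2.1 Preliminaries

For a voter $v$ and a set $W$ of candidates, $\mathrm{pos}_v(W)\subseteq[m]$ is the set of positions in which $v$ ranks the members of $W$. For $I\subseteq[m]$, let $N_I(j)=|I\cap[j]|$. We say that $I$ *dominates* $J$ if $N_I(j)\ge N_J(j)$ for all $j$. A function on sets of positions is *monotone* if it respects dominance.

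A *committee scoring function* is a monotone real function $f$ on the $k$-subsets of $[m]$. Additive constants play no role. The rule $\mathcal R_f$ outputs all size-$k$ committees $W$ that maximize $\sum_v f(\mathrm{pos}_v(W))$.

Following [11], write $I=\{i_1<\dots<i_k\}$ and let $\gamma,\gamma_1,\dots,\gamma_k$ be nonincreasing functions. The rule is:

- *decomposable* if $f(I)=\sum_t\gamma_t(i_t)$;
- *OWA-based* if $f(I)=\sum_t w_t\gamma(i_t)$ with all $w_t\ge0$;
- *weakly separable* if $f(I)=\sum_t\gamma(i_t)$;
- *representation-focused* if $f(I)=\gamma(i_1)$;
- *top-$k$-counting* if $f(I)$ depends only on $N_I(k)$.

We sometimes describe votes by a probability distribution with rational probabilities. This stands for a finite election in which each ranking occurs with the given frequency.

### 2.2 Proportionality for Solid Coalitions

**Definition 2.1.** Let $1\le\ell\le s$. A rule *honors $(s,\ell)$-claims with factor $\alpha$* if the following holds in every election. Whenever more than $\alpha\ell n/(k+1)$ voters rank the same set $X$ of $s$ candidates in their top $s$ positions, every winning committee contains at least $\ell$ members of $X$. The rule satisfies *$\alpha$-PSC* if it honors all claims with factor $\alpha$.

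This is the relaxation of Bardal et al. [5], with the Droop quota in place of the Hare quota. We always take $\alpha\ge1$. Let $\alpha^*(m,k)$ be the infimum of those $\alpha$ for which some committee scoring rule satisfies $\alpha$-PSC. Whenever we use $z=\ln m/\ln\ln m$, we assume $m\ge16$.

## 3 Proportional Committee Scoring Rules

### 3.1 Loads and Gains

The scoring functions in this section are defined on all subsets of $[m]$. The *load* of such a monotone function $g$ is
$$\max_{I\subseteq[m]}\ \sum_{i\in I}\big(g(I)-g(I\setminus\{i\})\big).$$
If $N_I(s)<s$, the *gain* $\Gamma_g(I,s)$ is the average of $g(I\cup\{i\})-g(I)$ over $i\in[s]\setminus I$. Gains are nonnegative and linear in $g$, and loads are subadditive.

The next lemma is the swap argument used for PAV [1].

**Lemma 3.1.** *Let $g$ be monotone with load at most $\Lambda$.*

1. *If $W$ wins under $\mathcal R_g$ and $x\notin W$, then*
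$$\sum_v\big(g(\mathrm{pos}_v(W\cup\{x\}))-g(\mathrm{pos}_v(W))\big)\le\frac{\Lambda n}{k+1}.$$
2. *If $c>0$ and $\Gamma_g(I,s)\ge c/(N_I(s)+1)$ whenever $N_I(s)<\ell$, then $\mathcal R_g$ honors $(s,\ell)$-claims with factor $\Lambda/c$.*

*Proof.* Let $U=W\cup\{x\}$. Summed over its $k+1$ members, the losses in total score from deleting one member of $U$ are at most $\Lambda n$. As $W$ wins, deleting $x$ causes the smallest loss. This proves (1).

For (2), let $S$ be solid for $X$, with $|X|=s$ and $|W\cap X|<\ell$. Average (1) over $x\in X\setminus W$. Each voter in $S$ contributes at least $c/\ell$, and every other voter contributes at least $0$. Hence $|S|\le(\Lambda/c)\,\ell n/(k+1)$. ∎

### 3.2 The Doubly Harmonic Rule

For $r\ge1$, let $\lambda_j=1/(j+1)$ for $j<r$, and let $\lambda_r=1$. Define
$$h_r(I)=\sum_{j=1}^r\lambda_jH_{N_I(j)}=\sum_{t:\,i_t\le r}\frac{1+H_r-H_{i_t}}{t}.$$
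The first expression is a weighted sum of PAV scores, one for each approval threshold $j$. The second shows that the rule is OWA-based. The doubly harmonic rule uses $h_{m-1}$.

**Lemma 3.2.** *The load of $h_r$ is at most $H_r$. If $s\le r$ and $u=N_I(s)<s$, then $\Gamma_{h_r}(I,s)\ge1/(u+1)$.*

*Proof.* At threshold $j$, each of the $N_I(j)$ elements has marginal value $\lambda_j/N_I(j)$. So the load is at most $\sum_j\lambda_j=H_r$.

Let $D=s-u$ and $d_j=|[\min\{j,s\}]\setminus I|$. Then
$$D\cdot\Gamma_{h_r}(I,s)=\sum_{j\le r}\frac{\lambda_jd_j}{N_I(j)+1}.$$
For $u<j<s$ we have $d_j\ge j-u$ and $N_I(j)\le u$. For $j\ge s$ we have $d_j=D$ and $N_I(j)\le j-D$. The sum is therefore at least
$$\sum_{j=u+1}^{s-1}\Big(\frac1{u+1}-\frac1{j+1}\Big)+\sum_{j=s}^{r-1}\Big(\frac1{j-D+1}-\frac1{j+1}\Big)+\frac D{r-D+1}.$$
The first two sums add up to $\frac D{u+1}-(H_r-H_{r-D})$, and the last term is at least $H_r-H_{r-D}$. ∎

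Claims with $s=m$ are honored by every rule, so Lemmas 3.1 and 3.2 give our first result.

**Theorem 3.3.** *The doubly harmonic rule satisfies $H_{m-1}$-PSC.*

Solid coalitions are rare in real elections [5], so it is useful that the rule protects other groups too.

**Proposition 3.4.** *Let $W$ win under the doubly harmonic rule, and let $r<m$. Suppose that a group $S$ of more than $H_{m-1}\ell n/(k+1)$ voters ranks some $x\notin W$ in the top $r$ positions. Then, on average, the members of $S$ rank more than $\ell-1$ winners in their top $3r+1$ positions.*

*Proof.* The weights $\lambda_j$ with $r\le j\le\min\{3r+1,m-1\}$ sum to at least $1$. Indeed, either they include $\lambda_{m-1}=1$ or they sum to at least $\ln3$. Let $u_v$ count the winners in the top $3r+1$ positions of $v$. Lemma 3.1(1) gives $\sum_{v\in S}1/(u_v+1)<|S|/\ell$. The inequality between arithmetic and harmonic means completes the proof. ∎

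Both proofs use only single swaps. As in [2], one can therefore run local search, swapping while the score increases by more than $\varepsilon n/k$. This takes at most $kH_kH_m/\varepsilon$ steps and gives both guarantees with factor $H_{m-1}+\varepsilon$.

### 3.3 Beyond Decomposable Rules

If only the first few seats of each coalition need protection, a different kind of scoring function does better. It replaces the sum over approval thresholds by a smoothed minimum. The proof is in the appendix.

**Theorem 3.5.** *For every $K\ge1$, some committee scoring rule honors all claims with $\ell\le K$ with factor $O(zH_K)$.*

For $K=1$ the factor is $O(\log m/\log\log m)$. Thus a lower bound of $\Omega(\log m)$ for all rules has to involve coalitions that deserve many seats.

## 4 Limits of Proportionality

### 4.1 One Loser and an Exact Characterization

**Lemma 4.1.** *Let $r\le k$. If a committee scoring rule honors $(s,s)$-claims with factor $\alpha_s$ for each $s\le r$, then $\sum_{s\le r}1/(s\alpha_s)\le1+r/k$.*

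*Proof.* Let $c_t=f([k])-f([k+1]\setminus\{t\})$. Then $c_1\ge\dots\ge c_k\ge c_{k+1}=0$. Put $C=\sum_tc_t$ and $\theta_s=\alpha_ss/(k+1)$.

Suppose that $\theta_s<1$, and take a rational $\varphi\in(\theta_s,1)$. Choose sets $X\subseteq U$ of sizes $s$ and $k+1$, and a candidate $x\in X$. All voters rank $U$ first, so some subset of $U$ wins.

- A fraction $\varphi$ of the voters ranks $X$ on top, with $x$ in position $s$.
- The others rank $x$ in position $k+1$ and order $U\setminus\{x\}$ uniformly at random.

Relative to $f([k])$, omitting $x$ costs $\varphi c_s$ per voter. Omitting another member of $X$ costs at least as much. Omitting a member of $U\setminus X$ costs at least $(1-\varphi)C/k$. Since $U\setminus\{x\}$ must lose, $\varphi c_s>(1-\varphi)C/k$.

In particular $C>0$. Letting $\varphi\to\theta_s$ gives
$$\frac{c_s}C\ge\frac1{k\theta_s}-\frac1k\ge\frac1{s\alpha_s}-\frac1k.$$
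If instead $\theta_s\ge1$, then $1/(s\alpha_s)-1/k<0$. Summing over $s\le r$ proves the lemma. ∎

**Corollary 4.2.** *If a committee scoring rule satisfies $\alpha$-PSC, then $\alpha+\ln\alpha+1\ge\ln k$. In particular, $\alpha\ge\frac13\ln(k+1)$.*

*Proof.* Taking $r=\lfloor k/\alpha\rfloor$ in Lemma 4.1 gives $\ln(k/\alpha)\le H_r\le\alpha+1$. Since $\ln\alpha\le\alpha-1$, we get $\ln k\le2\alpha$. Hence $\ln(k+1)\le2\alpha+1\le3\alpha$. ∎

Lemma 4.1 turns out to be the only obstacle to guarantees that do not depend on $m$ and $k$. Below, an infinite factor imposes no requirement.

**Theorem 4.3.** *Let $\alpha_1\le\alpha_2\le\cdots$ be a sequence in $[1,\infty]$. The following are equivalent.*

1. *Some committee scoring rule honors all $(s,\ell)$-claims with factor $\alpha_s$, for all $m$ and $k$.*
2. *$\sum_{s\ge1}1/(s\alpha_s)\le1$.*

*In that case, one such rule is the OWA-based rule with weights $1,\frac12,\frac13,\dots$ and scoring function*
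$$\gamma(i)=\frac1{\alpha_i}+\sum_{s>i}\frac1{s\alpha_s}.$$

*Proof.* For necessity, fix $r$ in Lemma 4.1 and let $k\to\infty$.

For sufficiency, note that (2) implies $1/\alpha_r\to0$. Put $b_r=1/\alpha_r-1/\alpha_{r+1}\ge0$ and $g=\sum_rb_rh_r$. This is the stated OWA function. By Lemma 3.2, its load is at most $\sum_rb_rH_r=\sum_s1/(s\alpha_s)\le1$. Its gain at $s$ is at least
$$\frac{\sum_{r\ge s}b_r}{u+1}=\frac1{\alpha_s(u+1)}.$$
Lemma 3.1 completes the proof. ∎

**Example 4.1.** The choice $\alpha_1=1$ forces every other factor to be infinite, and the resulting rule is SNTV. The choice $\alpha_s=s+1$ gives $\gamma(i)=2/(i+1)$. The choice $\alpha_1=2$ and $\alpha_s=2H_sH_{s-1}$ for $s\ge2$ also satisfies (2), because the series telescopes. So one rule achieves factor $O(\log^2 s)$, however many candidates run. No rule achieves $O(\log s)$.

### 4.2 Many Candidates

Corollary 4.2 is tight when $m$ is polynomial in $k$. For larger $m$ we need a different argument. We first find a ballot whose holders lose a lot from every change to a committee. A coalition can overrule these voters only if its own gain is large. We then show that the gains cannot all be large, because they would add up to more than the scoring function can pay.

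In this subsection $m\ge(k+1)^8$, and $f$ is an arbitrary nonconstant committee scoring function. A constant function honors no $(1,1)$-claim with a factor below $k+1$.

For $0\le t\le k$, let $\mu(t)=\mathbb E f([t]\cup R)$, where $R$ is a uniformly random $(k-t)$-subset of $[m]\setminus[t]$. Define
$$A=\max_{1\le t\le k}\frac{\mu(t)-\mu(0)}{H_t},$$
and let $t^*$ attain the maximum. Since $\mu(k)$ is the maximum of $f$ and $\mu(0)$ is its average, $A>0$. For $t\le t^*$,
$$\mu(t^*)-\mu(t)\ge A(H_{t^*}-H_t)\ge A\,\frac{t^*-t}{t^*}.\tag{1}$$

If $T\subseteq[b]$ has $t\le k$ elements and $R$ is a uniformly random $(k-t)$-subset of $[m]\setminus[b]$, then
$$\mathbb Ef(T\cup R)\le\mu(t).\tag{2}$$
Indeed, $[t]$ dominates $T$. Moreover, $R$ can be obtained from a uniformly random subset of $[m]\setminus[t]$ by moving its elements in $[b]$ to random unused positions after $b$.

Let $M=\lfloor m/(k+1)^2\rfloor$, and call $[m]\setminus[M]$ the *lower zone*. For $T\subseteq[M]$, define $F(T)$ as follows.

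- If $|T|\le k$, then $F(T)=\mathbb Ef(T\cup R)$, where $R$ is a uniformly random $(k-|T|)$-subset of the lower zone.
- If $|T|>k$, then $F(T)$ is the value of $f$ on the first $k$ elements of $T$.

Adding an element to $T$ never decreases $F(T)$.

**Lemma 4.4.** *If $T\subseteq[M]$ and $|T|\le k$, then $F(T)-F(\emptyset)\le A(H_{|T|}+1)$.*

*Proof.* By (2), $F(T)\le\mu(|T|)\le\mu(0)+AH_{|T|}$. A random $k$-subset of $[m]$ meets $[M]$ with probability $\rho\le kM/m\le1/(k+1)$. Since $\mu(0)\le(1-\rho)F(\emptyset)+\rho\mu(k)$, we get
$$\mu(0)-F(\emptyset)\le\frac\rho{1-\rho}\big(\mu(k)-\mu(0)\big)\le\frac{AH_k}k\le A.\qquad∎$$

The next lemma turns proportionality into a lower bound on gains. A committee may be beaten only by replacing many members at once, so we have no control over the number $j$ below.

**Lemma 4.5.** *Let $T\subseteq[M]$ with $|T|\le k$, let $2k\le s\le M$, and put $\ell=N_T(s)+1$. Suppose that $\mathcal R_f$ honors $(s,\ell)$-claims with factor $\alpha$, where $\alpha\ell<(k+1)/2$. Then for some $j\in[k]$, a uniformly random $j$-subset $J$ of $[s]\setminus T$ satisfies*
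$$\mathbb EF(T\cup J)-F(T)>\frac{Aj}{2\alpha\ell}.$$

*Proof.* Choose a committee $W$ and a set $X$ of $s$ candidates with $|W\cap X|=\ell-1$. Choose a rational $\varphi$ with
$$\frac{\alpha\ell}{k+1}<\varphi\le\min\Big\{\frac12,\frac{\alpha\ell}k\Big\}.$$

A fraction $\varphi$ of the voters are *insiders*. An insider draws a uniformly random $(k-|T|)$-subset $R$ of the lower zone. She then places, each time in uniformly random order:

- $W\cap X$ in the positions $T\cap[s]$;
- $X\setminus W$ in the positions $[s]\setminus T$;
- $W\setminus X$ in the positions $(T\setminus[s])\cup R$;
- all other candidates in the remaining positions.

The other voters are *outsiders*. An outsider ranks a uniformly random sequence of $t^*$ distinct members of $W$ first, followed by all other candidates in uniformly random order.

The average score of $W$ is $F(T)$ among insiders and $\mu(t^*)$ among outsiders. The insiders are solid for $X$, so $W$ does not win. Let $W'$ have a higher score, and put $j=|W'\setminus W|$.

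*Outsiders.* Let $Y$ count the members of $W\setminus W'$ in the top $t^*$ positions, so that $\mathbb EY=jt^*/k$. Conditional on these top positions, (2) bounds the expected score of $W'$ by $\mu(t^*-Y)$. By (1), outsiders lose at least $Aj/k$ on average when $W$ is replaced by $W'$.

*Insiders.* Replacing a member of $W'\setminus(W\cup X)$ by an unused member of $X\setminus W$ cannot lower an insider's score. Since $|X\setminus W|\ge k$, we may therefore assume for an upper bound that $W'\setminus W\subseteq X$. These $j$ candidates occupy a uniformly random $j$-subset $J$ of $[s]\setminus T$.

The candidates in $W'\cap W$ occupy a set $T'\subseteq T$ and some positions in the lower zone. Conditional on $T'$ and $J$, the latter positions form a uniformly random subset of size $k-|T'|-j$. So the average score of $W'$ among insiders is at most $\mathbb EF(T'\cup J)\le\mathbb EF(T\cup J)$.

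As $W'$ beats $W$, we conclude that
$$\mathbb EF(T\cup J)-F(T)>\frac{1-\varphi}\varphi\cdot\frac{Aj}k\ge\frac{Aj}{2\alpha\ell}.\qquad∎$$

We now compare $F$ with a capped sum of PAV scores over geometrically spaced thresholds.

**Lemma 4.6.** *Suppose that $\mathcal R_f$ honors all claims with $\ell\le K$ with factor $\alpha$, where $\alpha K<(k+1)/2$. Then*
$$H_K\ln m\le48\,\alpha\,\big(1+\ln(4\alpha K)\big).$$

*Proof.* Let $s_i=2k\cdot4^{i-1}$, and let $p$ be the largest index with $s_p\le M$. Then $4^p>m/(2k(k+1)^2)\ge\sqrt m$, so $p>\frac13\ln m$. Put
$$\Psi(T)=\sum_{i=1}^pH_{\min\{N_T(s_i),K\}},\qquad Q(T)=F(T)-\frac{A\,\Psi(T)}{16\alpha}-\frac{A\,|T|}{4\alpha K}.$$
Let $T\subseteq[M]$ maximize $Q$. Then $|T|\le k$, since otherwise deleting the last element of $T$ would increase $Q$. Write $n_i=N_T(s_i)$.

We claim that $n_i\ge K$ for all $i$. Suppose not. Among the indices with $n_i<K$, choose one that maximizes $2^i/(n_i+1)$, and put $\ell=n_i+1\le K$. Then
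$$\frac1{n_h+1}\le\frac{2^{i-h}}\ell\quad\text{whenever }n_h<K.\tag{3}$$

Apply Lemma 4.5 with $s=s_i$ to obtain $j$ and $J$. Adding $J$ to $T$ increases the $h$-th term of $\Psi$ by at most $|J\cap[s_h]|/(n_h+1)$ if $n_h<K$, and by $0$ otherwise. For $h\ge i$ we have $|J\cap[s_h]|=j$. For $h<i$ we have $s_i\ge8k$, and so
$$\mathbb E|J\cap[s_h]|\le\frac{js_h}{s_i-k}\le\frac87\,4^{h-i}j.$$
Together with (3), this gives
$$\mathbb E\Psi(T\cup J)-\Psi(T)\le\frac j\ell\Big(\frac87\sum_{h<i}2^{h-i}+\sum_{h\ge i}2^{i-h}\Big)<\frac{4j}\ell.$$
Consequently,
$$\mathbb EQ(T\cup J)-Q(T)>\frac{Aj}{2\alpha\ell}-\frac{Aj}{4\alpha\ell}-\frac{Aj}{4\alpha K}\ge0.$$
This contradicts the choice of $T$ and proves the claim.

Thus $\Psi(T)=pH_K$ and $t=|T|\ge1$. From $Q(T)\ge Q(\emptyset)$ and Lemma 4.4 we obtain
$$\frac{pH_K}{16\alpha}\le H_t+1-\frac t{4\alpha K}\le2+\ln t-\frac t{4\alpha K}\le1+\ln(4\alpha K).$$
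The last step uses $\ln t-t/y\le\ln y-1$. Substituting $p>\frac13\ln m$ completes the proof. ∎

### 4.3 The Optimal Factor

We are ready to prove the main result.

**Theorem 4.7.** *Let $m\ge16$ and $1\le k<m$.*

1. *If $k\ge(\ln m)^2$, then $\frac1{144}\ln m\le\alpha^*(m,k)\le H_{m-1}$.*
2. *If $k\to\infty$ and $m=k^{1+o(1)}$, then $\alpha^*(m,k)=(1+o(1))\ln m$.*
3. *In general, $\alpha^*(m,k)=\Theta\big(\min\{\ln m,\ z\ln(1+k/z)\}\big)$.*

*Proof.* Theorem 3.3 gives $\alpha^*\le H_{m-1}$. Together with Corollary 4.2, this proves (2).

*Lower bounds in (1) and (3).* Let a committee scoring rule satisfy $\alpha$-PSC. If $m<(k+1)^8$, then Corollary 4.2 gives $\alpha>\frac1{24}\ln m$, which suffices for both parts. So assume that $m\ge(k+1)^8$. We may also assume that $\alpha<\frac12\ln m$. We use the elementary inequality
$$1+\ln4+2\ln K\le3H_K\qquad(K\ge1).\tag{4}$$

For (1), take $K=\lceil\alpha\rceil\le2\alpha$. Then $\alpha K<\frac12(\ln m)^2\le k/2$. Lemma 4.6 and (4) give $H_K\ln m\le144\,\alpha H_K$, as required.

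For (3), note that $z\ln(1+k/z)\le k$, so we may assume that $\alpha<(k+1)/4$. Take $K=\lfloor(k+1)/(4\alpha)\rfloor\ge1$. By (4) and $\alpha<\ln m$,
$$1+\ln(4\alpha K)\le3H_K+\ln\ln m\le4\max\{H_K,\ln\ln m\}.$$
Lemma 4.6 then yields $\alpha\ge\frac1{192}\min\{\ln m,zH_K\}$. If the minimum is $\ln m$, we are done. Otherwise $x=\alpha/z$ satisfies $192x\ge H_K\ge1$, and
$$H_K\ge\ln(K+1)\ge\ln(k/z)-\ln(4x)\ge\ln(k/z)-4x.$$
Hence $\ln(1+k/z)\le1+\max\{0,\ln(k/z)\}\le388x$.

*Upper bound in (3).* If $k\le z$, then $\alpha^*\le k+1=O(z\ln(1+k/z))$. If $k>z$, apply Theorem 3.5 with $K=\lceil(k+1)/z\rceil$. The resulting factor is $O(z\ln(1+k/z))$, and we may take it to be at least $z$. A claim with $\ell>K$ then needs more than $n$ voters, so it is honored vacuously. ∎

## 5 Proportionality Across the Hierarchy

The three lowest classes give almost no guarantee. The same holds for the $q$-HarmonicBorda rules, which use $f(I)=\sum_tt^{-q}(m-i_t)$ with $q\ge0$.

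**Proposition 5.1.** *Let $k\ge2$ and $m\ge2k$. No weakly separable, representation-focused, or top-$k$-counting rule satisfies $\alpha$-PSC with $\alpha<(k+1)/2$. Neither does $q$-HarmonicBorda if $m\ge k+k^{q+1}$.*

*Proof.* For a weakly separable rule, take disjoint $k$-sets $X$ and $W$. Half of the voters rank $X$ and then $W$, and the other half rank $W$ and then $X$. Each block is ordered uniformly at random. All members of $X\cup W$ have the highest score, so $W$ wins and $X$ gets no seat.

For a representation-focused rule, let all voters have the same ranking. Every committee containing the top candidate wins, including one that omits the second candidate. This violates a $(2,2)$-claim.

For the other two cases, take a committee $W$ and a candidate $x\notin W$. Half of the voters rank $x$ first and then $W$. The other half rank $W$ first and $x$ last.

Under a top-$k$-counting rule, $W$ has counts $k-1$ and $k$ in the two halves. Every other committee has counts at most $k$ and $k-1$, so $W$ wins.

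Under $q$-HarmonicBorda, every committee without $x$ is dominated by $W$ in all votes. Relative to $W$, a committee containing $x$ gains at most $k$ per voter in the first half and loses at least $(m-k)/k^q\ge k$ per voter in the second. Again $W$ wins. In both cases a $(1,1)$-claim is violated. ∎

For decomposable rules, the logarithmic lower bound already holds for the first seat.

**Theorem 5.2.** *Let $m\ge(k+1)^8$. If a decomposable rule honors all claims with $\ell=1$ with factor $\alpha$, then $\alpha\ge\min\{(k+1)/2,\ \frac1{36}\ln m\}$.*

*Proof.* Assume that $\alpha<(k+1)/2$, and use the notation of Section 4.2. Let $f(I)=\sum_t\gamma_t(i_t)$, and put
$$\delta_t(i)=\gamma_t(i)-\gamma_t(i+1),\qquad\Delta_t=\sum_{i=t}^M\delta_t(i)=\gamma_t(t)-\gamma_t(M+1).$$

Compare a random $k$-subset of the lower zone with the set obtained by replacing $\tau$ random elements of it by $[\tau]$. The $t$-th element never moves down, and for $t\le\tau$ it moves to position $t$. With Lemma 4.4, this gives
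$$\sum_{t\le\tau}\Delta_t\le F([\tau])-F(\emptyset)\le A(H_\tau+1).$$
Summation by parts yields $\sum_t\Delta_t/t\le A(2+\sum_{t\ge2}t^{-2})<3A$.

For $k+1\le r\le\lfloor M/k\rfloor-1$, apply Lemma 4.5 with $s=rk$ and $T=\{s+1,\dots,s+k\}$. The $t$-th element of $T\cup J$ lies between $t$ and $s+t$. For $i\le s$, it is at most $i$ with probability at most $ji/(st)$, by Markov's inequality. Dividing the conclusion of the lemma by $j$, we get
$$\frac A{2\alpha}<\sum_{t=1}^k\sum_{i=t}^M\delta_t(i)\Big(\frac i{rkt}\,\mathbf 1[i\le rk]+\mathbf 1[rk<i\le(r+1)k]\Big).$$

Multiply by $1/r$ and sum over $r$. For fixed $t$ and $i$, the first term in parentheses contributes at most $2/t$, since $\sum_{r\ge y}r^{-2}\le2/y$. The second is nonzero for at most one $r$ and contributes at most $1/k\le1/t$. Therefore
$$\frac A{2\alpha}\ln\frac{\lfloor M/k\rfloor}{k+1}\le3\sum_t\frac{\Delta_t}t<9A.$$
Finally, $\lfloor M/k\rfloor/(k+1)\ge m/(k+1)^4\ge\sqrt m$. ∎

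Theorems 3.3 and 5.2 and Corollary 4.2 show that the best factor is $\Theta(\min\{k,\ln m\})$ for both OWA-based and decomposable rules. This completes the table in the introduction.

For the first seat alone, with $m\ge(k+1)^8$, Theorem 3.5 and Lemma 4.6 with $K=1$ show that the best factor over all committee scoring rules is $\Theta(\min\{k,z\})$. So when $k$ is large compared with $z$, some non-decomposable rules protect the first seat asymptotically better than every decomposable rule.

## 6 Related Work

PSC is due to Dummett [9]. It is satisfied by STV [16], the Expanding Approvals Rule [4], and the Solid Coalition Refinement rule [3], none of which is a committee scoring rule. Elkind et al. [10] observed that SNTV protects coalitions that support a single candidate.

Janson [12] computed the vote shares that guarantee representation under many specific methods, and Bardal et al. [5] measured relaxed PSC in real elections. For $k=1$, Kondratev and Nesterov [13] determined the quota that a given scoring rule needs in order to respect mutual majorities. Boratyn and Stolicki [6] compared OWA-based rules experimentally under a party-based notion of proportionality. Our results differ in that they optimize worst-case guarantees over the whole class of committee scoring rules.

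For approval ballots, Lackner and Skowron [14] characterized PAV through consistency and proportionality. Theorem 4.7 shows that with rankings the same combination loses an unbounded factor.

The swap and local search arguments in Section 3 come from Aziz et al. [1, 2]. Proposition 3.4 is modeled on the rank-based axioms of Brill and Peters [8]. Harmonic weighting of positions has been used to obtain logarithmic losses in the study of distortion [7].

## 7 Conclusion

We have determined, up to a constant factor, how proportional a committee scoring rule can be. The answer is logarithmic in the number of candidates unless the committee is very small, and a simple OWA-based rule attains it. For guarantees that depend only on the size of the supported set, the answer is the exact inequality of Theorem 4.3.

We have identified the leading constant of $\alpha^*(m,k)$ only for $m=k^{1+o(1)}$, and we do not know whether the doubly harmonic rule attains it elsewhere. We also do not know how much can be gained by giving up neutrality. The axiomatic characterization of the whole class of OWA-based rules, asked for in [11], is not addressed here.

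## References

1. H. Aziz, M. Brill, V. Conitzer, E. Elkind, R. Freeman, and T. Walsh. Justified representation in approval-based committee voting. *Social Choice and Welfare*, 48, 2017.
2. H. Aziz, E. Elkind, S. Huang, M. Lackner, L. Sánchez-Fernández, and P. Skowron. On the complexity of extended and proportional justified representation. *AAAI*, 2018.
3. H. Aziz, P. Lederer, D. Peters, J. Peters, and A. Ritossa. Committee monotonicity and proportional representation for ranked preferences. *EC*, 2025.
4. H. Aziz and B. Lee. The expanding approvals rule: Improving proportional representation and monotonicity. *Social Choice and Welfare*, 54, 2020.
5. T. Bardal, M. Brill, D. McCune, and J. Peters. Proportionality in practice: Quantifying proportionality in ordinal elections. arXiv:2505.00520, 2025.
6. D. Boratyn and D. Stolicki. Allocation proportionality of OWA-based committee scoring rules. arXiv:2602.10083, 2026.
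7. C. Boutilier, I. Caragiannis, S. Haber, T. Lu, A. Procaccia, and O. Sheffet. Optimal social choice functions: A utilitarian view. *Artificial Intelligence*, 227, 2015.
8. M. Brill and J. Peters. Robust and verifiable proportionality axioms for multiwinner voting. *EC*, 2023.
9. M. Dummett. *Voting Procedures*. Oxford University Press, 1984.
10. E. Elkind, P. Faliszewski, P. Skowron, and A. Slinko. Properties of multiwinner voting rules. *Social Choice and Welfare*, 48, 2017.
11. P. Faliszewski, P. Skowron, A. Slinko, and N. Talmon. Committee scoring rules: Axiomatic characterization and hierarchy. arXiv:1802.06483, 2018.
12. S. Janson. Thresholds quantifying proportionality criteria for election methods. arXiv:1810.06377, 2018.
13. A. Kondratev and A. Nesterov. Measuring majority power and veto power of voting rules. arXiv:1811.06739, 2018.
14. M. Lackner and P. Skowron. Consistent approval-based multi-winner rules. *Journal of Economic Theory*, 192, 2021.
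15. P. Skowron, P. Faliszewski, and A. Slinko. Axiomatic characterization of committee scoring rules. *Journal of Economic Theory*, 180, 2019.
16. N. Tideman. The single transferable vote. *Journal of Economic Perspectives*, 9, 1995.
17. H. P. Young. Social choice scoring functions. *SIAM Journal on Applied Mathematics*, 28, 1975.

## A Appendix

*Proof of Theorem 3.5.* Put $\beta=1/H_K$, $d=\lceil\log_2m\rceil$, and $b=\lceil\sqrt d\,\rceil$. Define
$$\psi(N)=\prod_{t=1}^N\Big(1+\frac\beta t\Big)^{-1},\qquad a=\frac1d\ln\frac1{\psi(b)}.$$
Then $\beta H_b/(2d)\le a\le1$, and $\psi(N)\ge1/e$ for $N\le K$. We will also use the identities
$$\psi(N-1)-\psi(N)=\frac{\beta\psi(N)}N,\qquad\psi(N)-\psi(N+1)=\frac{\beta\psi(N)}{N+1+\beta}.\tag{5}$$

For $I\subseteq[m]$ and $0\le i\le d$, write $n_i=N_I(2^i)$ and $\omega_i=e^{ai}\psi(n_i)$. Define
$$\Phi(I)=\sum_{i=0}^d\omega_i,\qquad g(I)=-\frac1\beta\ln\Phi(I),\qquad\pi_i=\frac{\omega_i}{\Phi(I)}.$$
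The function $g$ is monotone.

*Load.* Using $\ln y\le y-1$ and (5), we get
$$\sum_{x\in I}\big(g(I)-g(I\setminus\{x\})\big)\le\sum_{x\in I}\frac{\Phi(I\setminus\{x\})-\Phi(I)}{\beta\Phi(I)}=\sum_{i:\,n_i\ge1}\pi_i\le1.$$

*Gain.* In the same way, for $x\notin I$,
$$g(I\cup\{x\})-g(I)\ge\frac{\Phi(I)-\Phi(I\cup\{x\})}{\beta\Phi(I)}\ge\sum_{i:\,2^i\ge x}\frac{\pi_i}{2(n_i+1)}.$$
Let $s\ge4K$ and $u=N_I(s)<K$, and choose $h$ with $2^h\le s<2^{h+1}$. At least a quarter of the positions in $[s]\setminus I$ lie in $[2^h]$, and $n_h\le u$. Let $P$ be the sum of $\pi_i$ over those $i>h$ with $n_i<b$. Then
$$\Gamma_g(I,s)\ge\frac{\pi_h}{8(u+1)}+\frac P{2b}.\tag{6}$$

Since $1-e^{-a}\ge a/2$ and $e^{ad}\psi(b)=1$, we have
$$\sum_{i\le h}\omega_i\le\frac{2e^{ah}}a,\qquad\sum_{i:\,n_i\ge b}\omega_i\le\frac2a.$$
As $\omega_h\ge e^{ah-1}$, it follows that $1\le(4e/a)\pi_h+P$. Combining this with (6) gives
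$$\Gamma_g(I,s)\ge\frac1{c(u+1)},\qquad\text{where } c=\frac{32e}a+2b=O(zH_K).$$

Finally, consider $h_{4K}+cg$. Its load is at most $H_{4K}+c=O(zH_K)$. Whenever $u=N_I(s)<\min\{K,s\}$, its gain is at least $1/(u+1)$. This follows from Lemma 3.2 if $s\le4K$, and from the bound above otherwise. Lemma 3.1 completes the proof. ∎
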